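\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{A short proof of the extremal bounds on the number of subsequences obtained via the deletion channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liron and Langberg proved that, among binary strings of length $n$ with $r$ runs, the number of subsequences left by $t$ deletions is largest when all runs have the same length (if $r$ divides $n$), and smallest when all runs but the last have length one.
We give a short, self-contained proof of both statements.
The maximum follows from an explicit injection, which reflects the middle part of a subsequence and leaves its two ends in place.
The minimum follows from a single induction with two cases.
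We also derive exact expressions for the two extremal values.
\end{abstract}

\section{Introduction}

For a string $X\in\{0,1\}^n$ and an integer $0\le t\le n$, let $D_t(X)$ be the set of strings that remain after $t$ symbols of $X$ are deleted.
These are the possible outputs of a channel that makes $t$ deletions, so estimates of $|D_t(X)|$ are needed in the study of codes for such channels.
The estimates are usually stated in terms of the number $r$ of \emph{runs} of $X$, that is, of maximal blocks of equal symbols.

The first bounds of this kind are due to Levenshtein \cite{Lev66}:
$$
\binom{r-t+1}{t}\le |D_t(X)|\le\binom{r+t-1}{t}.
$$
Calabi and Hartnett \cite{CH69} showed that no string of length $n$ has more subsequences than the alternating string $C_n=0101\cdots$.
Hirschberg and Regnier \cite{HR00} evaluated this maximum and raised the lower bound, obtaining
$$
\sum_{i=0}^t\binom{r-t}{i}\le |D_t(X)|\le\sum_{i=0}^t\binom{n-t}{i}.
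$$
Liron and Langberg \cite{LL} then found extremal strings for given $n$ and $r$.
Let the \emph{balanced} string $B_{r,k}$ consist of $r$ runs of length $k$.
Let the \emph{unbalanced} string $U_{n,r}$ consist of $r-1$ runs of length one followed by a run of length $n-r+1$.
Their main theorem states that, for every $X$ of length $n$ with $r$ runs and every $t$,
\begin{equation}\label{eq:main}
|D_t(U_{n,r})|\le |D_t(X)|\le |D_t(B_{r,\lceil n/r\rceil})|.
\end{equation}

The proof in \cite{LL} rests on a \emph{balancing} lemma, which moves a symbol from a long run to a short one.
That lemma is obtained from run-by-run recursions, by treating four configurations near the ends of the string and then inducting on the number of remaining runs.
The lower bound needs, in addition, a \emph{flipping} lemma with its own four-case induction, and a further induction that carries the long run to the end of the string.
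Recently, Li, Wang and Fu \cite{LWF26} extended \eqref{eq:main} to larger alphabets.
They follow the same scheme for the upper bound, and reduce the lower bound to that of \cite{LL}.
We know of no earlier proof of \eqref{eq:main} along different lines.

\subsection{Our results and proof techniques}

We prove \eqref{eq:main} in full, without relying on any earlier result.

For the upper bound, we prove the balancing lemma by an injection, with no recursion or induction.
A balancing step moves one symbol across a mirror-symmetric block that lies between a prefix $P$ and a suffix $Q$.
Given a subsequence that needs the moved symbol, we match as much of its beginning as possible into $P$, match as much of its end as possible into $Q$, and reflect what is left in the middle.

For the lower bound, neither balancing nor flipping is needed.
The string $U_{n,r}$ has a short run at one end and a long run at the other, so its subsequences satisfy two recursions.
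We apply whichever of the two matches the first run of $X$.
The induction closes once the claim is stated for strings with \emph{at least} $r$ runs.

Several ingredients are borrowed.
The statement of the balancing lemma, and its repeated use on a closest pair of runs, are from \cite{LL}, where reversal of the whole string is used in the base case.
Partitioning subsequences by their first symbol appears in \cite{HR00}.
Greedy matching from both ends is a standard device, see for example \cite{GY18}.
Reversing an inner block is also a classical way to compare continuants \cite{MS56,Ram83}.
What we believe to be new is the injection of Lemma~\ref{l:balance} and the direct induction of Theorem~\ref{t:min}.

\subsection{Structure}

Section~\ref{sec:tools} contains three lemmas, the last of which is the injection.
Section~\ref{sec:balanced} proves the right inequality of \eqref{eq:main}, and Section~\ref{sec:upper} evaluates its bound.
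Sections~\ref{sec:unbalanced} and~\ref{sec:lower} do the same for the left inequality.
The two evaluations are included for completeness and play no part in the proof of \eqref{eq:main}.

\section{Tools for counting subsequences}\label{sec:tools}

All strings are binary and may be empty, and $\bar\sigma$ is the complement of the symbol $\sigma$.
We write $W\preceq X$ if $W$ is a subsequence of $X$.
For $m\ge0$, let $N_m(X)$ be the number of distinct subsequences of $X$ of length $m$, so that $|D_t(X)|=N_{|X|-t}(X)$.
Reversing or complementing $X$ does not change $N_m(X)$.
The strings $B_{r,k}$, $U_{n,r}$ and $C_n$ are taken to start with $0$.

\subsection{Partitioning by the first symbol}

\begin{lemma}[\cite{HR00}]\label{l:first}
For $a\ge1$ and $m\ge1$,
$$
N_m(\sigma^a\bar\sigma Y)=N_{m-1}(\sigma^{a-1}\bar\sigma Y)+N_{m-1}(Y).
$$
\end{lemma}
\begin{proof}
We have $\sigma W\preceq\sigma^a\bar\sigma Y$ exactly when $W\preceq\sigma^{a-1}\bar\sigma Y$, and $\bar\sigma W\preceq\sigma^a\bar\sigma Y$ exactly when $W\preceq Y$.
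\end{proof}

\subsection{Cutting a subsequence}

\begin{definition}
Fix strings $P$ and $Q$.
A factorization $W=LVR$ is a \emph{cut} of $W$ if $L$ is the longest prefix of $W$ with $L\preceq P$, $R$ is the longest suffix of $W$ with $R\preceq Q$, and $V$ is nonempty.
\end{definition}

Clearly a string has at most one cut.

\begin{lemma}[Only the middle matters]\label{l:cut}
Every $W\not\preceq PQ$ has a cut.
If $W=LVR$ is a cut, then for every string $M$,
$$
W\preceq PMQ\iff V\preceq M.
$$
\end{lemma}
\begin{proof}
If the longest prefix and the longest suffix in the definition covered $W$, we would have $W\preceq PQ$.
This gives the first claim.
If $V\preceq M$, then $LVR\preceq PMQ$.
Conversely, let $W=L'V'R'$ with $L'\preceq P$, $V'\preceq M$ and $R'\preceq Q$.
Then $|L'|\le|L|$ and $|R'|\le|R|$, so $V\preceq V'\preceq M$.
\end{proof}

\subsection{The balancing operation}

The next statement is the balancing lemma of \cite{LL}, with a new proof.

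\begin{lemma}[Balancing by reflection]\label{l:balance}
Let $X$ have run lengths $x_1,\dots,x_r$.
Suppose that $i<j$, that $x_i\ge x_j+2$, and that $(x_{i+1},\dots,x_{j-1})$ is a palindrome, possibly empty.
Obtain $Y$ from $X$ by shortening run $i$ by one and lengthening run $j$ by one.
Then $N_m(X)\le N_m(Y)$ for all $m$.
\end{lemma}
\begin{proof}
Let $\sigma$ and $\tau$ be the symbols of runs $i$ and $j$.
Let $Z$ consist of the last $x_j$ symbols of run $i$ together with runs $i+1,\dots,j$.
Then
$$
X=P\sigma ZQ,\qquad Y=PZ\tau Q,
$$
where $P$ ends with $\sigma$ (as $x_i\ge x_j+2$) and $Q$ does not start with $\tau$.
Let $V^*$ denote the reverse of $V$ if $\sigma=\tau$, and the complement of the reverse otherwise.
This involution preserves lengths and the relation $\preceq$.
The run lengths of $Z$ form a palindrome, so $Z^*=Z$ and $(\sigma Z)^*=Z\tau$.

Subsequences of $PZQ$ are common to $X$ and $Y$.
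It therefore suffices to inject the other subsequences of $X$ into the other subsequences of $Y$, preserving length.
Let $W\preceq X$ and $W\not\preceq PZQ$.
By Lemma~\ref{l:cut}, $W$ has a cut $LVR$, with $V\preceq\sigma Z$ and $V\not\preceq Z$.
In particular $V$ starts with $\sigma$, and so $V^*$ ends with $\tau$.
Define
$$
\varphi(W)=LV^*R .
$$
This factorization is the cut of $\varphi(W)$, because neither end can be extended:
\begin{itemize}
\item If $L\epsilon\preceq P$ for some symbol $\epsilon$, then $L\sigma\preceq P$, since $P$ ends with $\sigma$.
This contradicts the maximality of $L$ in $W$.
\item If $\tau R\preceq Q$, then also $\bar\tau R\preceq Q$, since $Q$ then starts with $\bar\tau$.
Whatever the last symbol of $V$ is, this contradicts the maximality of $R$ in $W$.
\end{itemize}
Hence $\varphi(W)$ determines $L$, $V^*$ and $R$, and $\varphi$ is injective.
Finally, $V^*\preceq Z\tau$ and $V^*\not\preceq Z$, so Lemma~\ref{l:cut} gives $\varphi(W)\preceq Y$ and $\varphi(W)\not\preceq PZQ$.
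\end{proof}

Table~\ref{tab:example} shows the injection on a small example.

\begin{table}[t]
\caption{The injection of Lemma~\ref{l:balance}}
\label{tab:example}
\centering
\begin{tabular}{ccccc}
$W$ & $L$ & $V$ & $R$ & $\varphi(W)$\\ \hline
000011 & 0 & 000 & 11 & 000011\\
000111 & 0 & 001 & 11 & 010011\\
000101 & 0 & 0010 & 1 & 001001\\
000110 & 0 & 00110 & empty & 001100\\ \hline
\end{tabular}

\smallskip
\parbox{0.9\columnwidth}{\footnotesize
Here $X=00011011$, $Y=00110011$, $P=0$, $Z=0110$ and $Q=11$.
The rows list all subsequences of $X$ of length $6$ that are not subsequences of $PZQ=0011011$.}
\end{table}

\section{Balanced strings}\label{sec:balanced}

\begin{theorem}[Balanced strings are maximal]\label{t:max}
If $X$ has length $rk$ and $r$ runs, then $N_m(X)\le N_m(B_{r,k})$ for all $m$.
\end{theorem}
\begin{proof}
Let $x_1,\dots,x_r$ be the run lengths, and induct on $\sum_\ell|x_\ell-k|$.
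If the sum is zero, $X$ is $B_{r,k}$ or its complement.
Otherwise there are $i,j$ with $x_i>k>x_j$.
Choose them with $|i-j|$ minimal, so that every run between them has length $k$.
Reversing $X$ if necessary, assume $i<j$.
The operation of Lemma~\ref{l:balance} now applies.
It keeps the length and the number of runs, lowers the sum by two, and does not decrease $N_m$.
\end{proof}

\begin{corollary}\label{c:max}
If $X$ has length $n$ and $r$ runs, then $|D_t(X)|\le|D_t(B_{r,\lceil n/r\rceil})|$ for all $0\le t\le n$.
\end{corollary}
\begin{proof}
Let $\tau$ be the last symbol of $X$ and $\alpha=r\lceil n/r\rceil-n$.
Appending $\tau^\alpha$ injects $D_t(X)$ into $D_t(X\tau^\alpha)$, and Theorem~\ref{t:max} applies to $X\tau^\alpha$.
\end{proof}

This is the right inequality of \eqref{eq:main}.

\section{The upper bound}\label{sec:upper}

The value of $|D_t(B_{r,k})|$ was computed in \cite{LL}.
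We solve the recursion used there by a generating function.
Fix $k$, and let $b(r,t)$ be the number of strings in $D_t(B_{r,k})$ that start with $0$, with $b(r,t)=0$ if $r\le0$ or $t<0$.
We set $\binom xy=0$ whenever $x<y$.

\begin{theorem}[Value for balanced strings]
For $0\le t<rk$,
$$
|D_t(B_{r,k})|=b(r,t)+b(r-1,t-k),
$$
and
\begin{multline*}
b(r,t)=\sum_{\substack{a,c,e\ge0\\ a+2c+e=r-1}}\ \sum_{i=0}^{a+1}(-1)^i\binom{a+c}{c}\binom{a+1}{i}\\
\times\binom{t-k(c+e+i)+a}{a}.
\end{multline*}
\end{theorem}
\begin{proof}
The subsequences that start with $1$ are those of the last $r-1$ runs that start with $1$.
This gives the first identity.

Put $G_r=\sum_t b(r,t)q^t$ and $h=1+q+\dots+q^{k-1}$.
A subsequence that starts with $0$ has exactly one of three forms, where $1\le j\le k$.
It is $0^j$; or it is $0^j$ followed by a subsequence of the last $r-1$ runs that starts with $1$; or it is $0^k$ followed by a subsequence of the last $r-2$ runs that starts with $0$.
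Hence, for $r\ge1$,
$$
G_r=hq^{k(r-1)}+hG_{r-1}+q^kG_{r-2},
$$
and so
$$
\sum_{r\ge1}G_ry^r=\frac{hy}{(1-q^ky)(1-hy-q^ky^2)}.
$$
The coefficient of $y^r$ is the sum of $\binom{a+c}{c}h^{a+1}q^{k(c+e)}$ over $a+2c+e=r-1$.
Substituting $h=(1-q^k)/(1-q)$ and taking the coefficient of $q^t$ gives the formula.
\end{proof}

For example, $|D_6(B_{5,3})|=86+19=105$, in agreement with the value tabulated in \cite{LL}.

\section{Unbalanced strings}\label{sec:unbalanced}

Put $U_{n,0}=0^n$, and write $u_m(n,r)=N_m(U_{n,r})$.
Let $m\ge1$ and $2\le r\le n$.
The string $U_{n,r}$ starts with $01$, so Lemma~\ref{l:first} gives
\begin{equation}\label{eq:short}
u_m(n,r)=u_{m-1}(n-1,r-1)+u_{m-1}(n-2,r-2).
\end{equation}
Read from the other end, $U_{n,r}$ is $0^{n-r+1}1C_{r-2}$ up to complementation.
So for $r<n$ the same lemma gives
\begin{equation}\label{eq:long}
u_m(n,r)=u_{m-1}(n-1,r)+N_{m-1}(C_{r-2}).
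\end{equation}

\begin{theorem}[Unbalanced strings are minimal]\label{t:min}
If $X$ has length $n$ and at least $r$ runs, then $N_m(X)\ge u_m(n,r)$ for all $m$.
\end{theorem}
\begin{proof}
We induct on $n$.
The claim is clear if $m=0$, and also if $r\le1$, since $U_{n,r}$ is then constant.
Otherwise write $X=\sigma^a\bar\sigma Y$ with $a\ge1$, and put $X'=\sigma^{a-1}\bar\sigma Y$.
Then $Y$ has at least $r-2$ runs, and by Lemma~\ref{l:first},
$$
N_m(X)=N_{m-1}(X')+N_{m-1}(Y).
$$

If $a=1$, then $X'$ has length $n-1$ and at least $r-1$ runs, and $Y$ has length $n-2$.
By induction, the two terms are at least the two terms of \eqref{eq:short}.

If $a\ge2$, then $X'$ has length $n-1$ and at least $r$ runs, so $r<n$.
Taking one symbol from each of $r-2$ consecutive runs of $Y$ shows that $C_{r-2}$ or its complement is a subsequence of $Y$.
Using induction for $X'$, the two terms are at least the two terms of \eqref{eq:long}.
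\end{proof}

Taking $m=n-t$ gives the left inequality of \eqref{eq:main}, and completes its proof.

\section{The lower bound}\label{sec:lower}

Let $d(s,i)=|D_i(C_s)|$ for $0\le i\le s$, and $d(s,i)=0$ otherwise.
In the former range we have the formula of \cite{HR00},
$$
d(s,i)=\sum_{j=0}^i\binom{s-i}{j}.
$$
Indeed, the leftmost embedding of $W$ in $0101\cdots$ ends at position $|W|+j$, where $j$ is the number of adjacent equal pairs in $1W$.
Exactly $\binom{\ell}{j}$ strings $W$ of length $\ell$ have a given value of $j$.

The following is the closed form of \cite{LL}, with its two cases combined.

\begin{theorem}[Value for unbalanced strings]
For $2\le r\le n$ and $0\le t\le n$,
$$
|D_t(U_{n,r})|=d(r,t)+\sum_{i=t+r-n-1}^{t-2}d(r-2,i)+\delta,
$$
where $\delta=1$ if $t>r$ and $\delta=0$ otherwise.
\end{theorem}
\begin{proof}
We count the subsequences of length $n-t$ of $0^{n-r}C_r=0^{n-r+1}1C_{r-2}$.
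Those that start with $0^{n-r}$ number $d(r,t)$.
For $0\le j<n-r$, those that start with $0^j1$ continue with any subsequence of $C_{r-2}$ of length $n-t-j-1$, and so number $d(r-2,t+r-n-1+j)$.
The only other possibility is $0^{n-t}$ with $n-t<n-r$.
\end{proof}

\section{Concluding remarks}

The extremal theorem of Liron and Langberg follows from one injection and one two-case induction.
The injection also accounts for the hypotheses of their balancing lemma.
The palindrome condition lets the middle of a subsequence be reflected, and the gap of two between the run lengths ensures that the reflected string is cut in the same places.
We have not revisited the asymptotic comparisons with earlier bounds made in \cite{LL}.

\end{document}
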